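\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Rem}[The]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diag}{\mathrm{diag}}

\title{Limit slopes of $SU(2)$-averse knots and closed 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the problem of deciding which knots in $S^3$ have many Dehn surgeries without irreducible flat $SU(2)$-connections. A slope $p/q$ on a knot $K$ is called \emph{$SU(2)$-cyclic} if every homomorphism $\pi_1(S^3_{p/q}(K))\to SU(2)$ has cyclic image. A non-trivial knot with infinitely many such slopes is called \emph{$SU(2)$-averse}. Torus knots are $SU(2)$-averse, because they have infinitely many lens space surgeries. Sivek and Zentner \cite{SZ} conjectured that there are no other examples.

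They showed that the $SU(2)$-cyclic slopes of an averse knot accumulate at a single rational number $r(K)$, the \emph{limit slope}, and they verified the conjecture for several families of knots. Averse knots are now known to be fibered \cite{BS}, their Alexander polynomials have a special form \cite{LY}, and the conjecture holds in genus at most two \cite{FRW}. The analogous statement for $SL(2,\mathbb{C})$ is a theorem of Baldwin and Sivek \cite{BS2}. There hyperbolic knots are excluded by deforming the holonomy representation, which is not unitary. For recent obstructions to individual surgeries see \cite{Bas}.

We do not settle the conjecture in general. Our main result proves it for all closed 3-braids.

\begin{The}\label{main}
An $SU(2)$-averse knot of braid index at most three is a torus knot.
\end{The}

This class contains infinitely many hyperbolic knots with L-space surgeries. It also contains infinitely many non-torus knots that have the Alexander polynomial of a torus knot. To deal with both kinds we prove a general theorem, valid in every braid index, which computes the limit slope from the Seifert form.

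Throughout, $\Delta_K$ is the symmetric Alexander polynomial with $\Delta_K(1)=1$. For $\theta\in(0,1)$ we write $\sigma_K(\theta)$ for the Levine--Tristram signature at $e^{2\pi i\theta}$, with the convention that the positive trefoil has $\sigma(1/2)=-2$. We set
\[
J_K(\theta)=\tfrac12\bigl(\sigma_K(\theta+0)-\sigma_K(\theta-0)\bigr).
\]
Recall that $|J_K(\theta)|$ is at most the multiplicity of $e^{2\pi i\theta}$ as a root of $\Delta_K$, and has the same parity. Given $r\neq0$, we say that distinct points $\theta,\theta'\in(0,1)$ are \emph{$r$-related} if
\begin{equation}\label{related}
m=\frac{r(\theta'-\theta)}{2}\in\Z
\qquad\text{and}\qquad
\frac{m(\theta+\theta')}{2}\in\Z .
\end{equation}
This condition depends only on $|r|$.

\begin{The}\label{seifert}
Let $K$ be an $SU(2)$-averse knot with limit slope $r$.

(1) The integral of $\sigma_K$ is non-zero, and
\begin{equation}\label{formula}
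|r|=\frac{4\,\Delta_K''(1)}{\left|\int_0^1\sigma_K(\theta)\,d\theta\right|}.
\end{equation}

(2) Every $\theta$ with $J_K(\theta)\neq0$ is $r$-related to some $\theta'$ with $J_K(\theta)J_K(\theta')<0$.

In particular, $\sigma_K$ jumps only at rational points, and $\Delta_K$ has a cyclotomic factor.
\end{The}

For the trefoil, $\Delta''(1)=2$ and $\int_0^1\sigma=-4/3$, so (\ref{formula}) gives the expected value $6$. The two jumps, at $1/6$ and $5/6$, are $6$-related with $m=2$.

In section 2, we collect the facts we need about flat connections on a knot complement. After a holonomy perturbation, the irreducible ones form a curve in the torus of flat connections on the boundary. By a theorem of Herald \cite{H2}, the intersections of this curve with the circles attached to the various Dehn fillings compute both the signature function and Casson's invariant.

In section 3, we prove Theorem \ref{seifert}. For an averse knot the curve can be straightened into segments of slope $-r$. Comparing its intersection numbers in two directions gives (\ref{formula}), and the Chern--Simons invariant along each segment gives (\ref{related}). The straightness of the unperturbed curve is due to Sivek and Zentner. Chern--Simons invariants and unimodular roots of $\Delta_K$ also appear in their study of limit slopes.

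In section 4, we determine the possible Alexander polynomials of an averse closed 3-braid. As in the work of Lee and Vafaee \cite{LV} on Heegaard Floer L-space knots, we combine a normal form for 3-braids with a bound on the coefficients of $\Delta_K$. We then use vanishing sums of roots of unity to reduce Theorem \ref{main} to one family of knots $K_d$.

The knots $K_d$ have the Alexander polynomials of $(2,n)$ torus knots, by a coincidence of Burau traces of the kind found by Birman \cite{Bi}. In the last section we compute their signature functions and show that the two parts of Theorem \ref{seifert} are incompatible for them.

\section{Flat connections on a knot complement}

We begin with what is known about averse knots.

\begin{The}\label{known}
Let $K$ be an $SU(2)$-averse knot of genus $g$.

(1) {\rm(\cite{SZ})} The set of $SU(2)$-cyclic slopes is bounded and has a unique limit point $r(K)$, which is a non-zero rational number. Moreover, $K$ has instanton L-space surgeries.

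(2) {\rm(\cite{BS})} The knot $K$ is fibered, and $K$ or its mirror is strongly quasipositive.

(3) {\rm(\cite{LY})} The non-zero coefficients of $\Delta_K$ are $\pm1$, and they alternate in sign.
\end{The}

Parts (2) and (3) are proved in the cited papers for all knots with instanton L-space surgeries. We record two consequences. Since $\Delta_K(1)=1$, the leading coefficient of $\Delta_K$ is $+1$. If $g=n_1>n_2>\cdots$ are the positive exponents that occur, then
\begin{equation}\label{positive}
\Delta_K''(1)=2(n_1^2-n_2^2+n_3^2-\cdots)>0 .
\end{equation}
Also, the power series
\begin{equation}\label{series}
S_K(t)=\frac{t^g\Delta_K(t)}{1-t}
\end{equation}
has all its coefficients in $\{0,1\}$.

Now let $K$ be any knot in $S^3$, with exterior $E$, meridian $\mu$ and longitude $\lambda$. Consider representations $\rho:\pi_1(E)\to SU(2)$ with
\[
\rho(\mu)=\diag(e^{2\pi ia},e^{-2\pi ia}),\qquad
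\rho(\lambda)=\diag(e^{2\pi ib},e^{-2\pi ib}).
\]
The boundary value of $\rho$ is the point $\partial\rho=(a,b)$ of the torus $T=\R^2/\Z^2$. For each $a$ there is exactly one abelian representation $\chi_a$ of this form, and $\partial\chi_a=(a,0)$.

Let $\cR$ be the set consisting of all irreducible representations of this form, together with those $\chi_a$ for which $\Delta_K(e^{4\pi ia})=0$. By Klassen \cite{Kl}, no other $\chi_a$ is a limit of irreducible representations. Thus $\cR$ is a compact semi-algebraic set. It has finitely many components, and any two points in one component are joined by a piecewise smooth path.

Since $\mu$ normally generates $\pi_1(E)$ and $\Delta_K(1)=1$, we have $a\notin\frac12\Z$ on $\cR$. The quotient $\cR/U(1)$ by diagonal conjugation is a double cover of the corresponding part of the moduli space of flat connections on $E$.

For a class $\mu'=\pm\mu+n\lambda$, let $Y(\mu')$ be the homology sphere obtained by filling $E$ along $\mu'$. For $s\in\R$, define the circle
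\[
L(\mu',s)=\{(a,b)\in T \mid \pm a+nb=s\},
\]
co-oriented by $d(\pm a+nb)$. The core of the filling is a knot in $Y(\mu')$ with exterior $E$ and with the same signature function as $K$. We write $\lambda_C$ for Casson's invariant. Applied to these core knots, the results of Herald read as follows.

\begin{The}[Herald \cite{H1,H2,H3}]\label{herald}
For a generic small holonomy perturbation supported in the interior of $E$, the irreducible part of the double cover of the perturbed flat moduli space is the interior of a compact oriented 1-manifold $C$. The boundary points of $C$ are abelian connections, and restriction to $\partial E$ gives a continuous map $\partial:C\to T$. If the perturbation is small enough, then $C$ lies in any prescribed neighbourhood of $\cR/U(1)$.

Fix $\mu'$ as above, and $s\in(0,1/2)$ with $\Delta_K(e^{4\pi is})\neq0$. For all sufficiently small generic perturbations, the intersection number of the map $\partial:C\to T$ with $L(\mu',s)$ is
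\begin{equation}\label{count}
\epsilon(\mu')\Bigl(4\lambda_C(Y(\mu'))+\tfrac12\sigma_K(2s)\Bigr),
\end{equation}
where the sign $\epsilon(\mu')$ does not depend on $s$.
\end{The}

The sign conventions will play no role. We only use that $\lambda_C(S^3)=0$, together with Casson's surgery formula \cite{AM},
\begin{equation}\label{casson}
\lambda_C(Y(\mu+\lambda))=\pm\tfrac12\Delta_K''(1).
\end{equation}

The last ingredient is a special case of a formula of Kirk and Klassen.

\begin{Lem}\label{cs}
Let $\rho_u$, $0\leq u\leq1$, be a piecewise smooth path in $\cR$ with abelian endpoints. Let $(a(u),b(u))\in\R^2$ be a continuous lift of $\partial\rho_u$. Then $2\int a\,db\in\Z$.
\end{Lem}

\begin{proof}
Both endpoints kill $\lambda$, so they define flat connections on $S^3_0(K)$. Theorem 4.2 of \cite{KK}, applied to the core of this filling, says that their Chern--Simons invariants in $\R/\Z$ differ by $\pm2\int a\,db$. On the other hand, the $\chi_a$ give a path of flat connections on $S^3_0(K)$ joining the two endpoints. Hence the two invariants are equal.
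\end{proof}

\section{The curve of an averse knot}

In this section $K$ is $SU(2)$-averse, with limit slope $r$.

\subsection{Straightening the perturbed curve}

The first lemma is contained in \cite{SZ}. We include the short argument.

\begin{Lem}\label{linear}
Along any path in $\cR$, the function $ra+b$ is constant on a continuous lift of the boundary values to $\R^2$. For each component $Z$ of $\cR$, the image $\partial Z\subset T$ is a point or an embedded closed segment of slope $-r$.
\end{Lem}

\begin{proof}
Choose distinct $SU(2)$-cyclic slopes $p_n/q_n\to r$ with $q_n>0$. Then $q_n\to\infty$. Along a path of irreducible representations, $p_na+q_nb$ is never an integer, so its values differ by less than $1$. Dividing by $q_n$ and passing to the limit shows that $ra+b$ is constant.

The irreducible part of $\cR$ has finitely many path components, and $\cR$ has finitely many abelian points. Since $r$ is rational, $\partial\cR$ therefore lies in finitely many disjoint closed lines of slope $-r$ in $T$. This proves the first claim for all paths. The set $\partial Z$ is a compact connected subset of one of these lines. It is not the whole line, because it misses $\{a=0\}$.
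\end{proof}

By an \emph{edge} of $Z$ we mean an ordered pair $(\chi_a,\chi_{a'})$ of abelian points of $Z$. We identify it with the oriented subsegment of $\partial Z$ running from $(a,0)$ to $(a',0)$.

\begin{Pro}\label{chain}
There is a finite sum $z$ of edges of components of $\cR$ with the following property. For $\mu'\in\{\mu,-\mu,\mu+\lambda\}$, and for every $s\in(0,1/2)$ with $\Delta_K(e^{4\pi is})\neq0$, the intersection number $z\cdot L(\mu',s)$ is given by (\ref{count}).
\end{Pro}

\begin{proof}
The zeros of $\Delta_K(e^{4\pi is})$ divide $(0,1/2)$ into finitely many open intervals. Choose one value of $s$ in each. With the three choices of $\mu'$, this gives finitely many test circles. The circle $L(\mu',s)$ meets $\{b=0\}$ only at $(\pm s,0)$. So around the boundary value of each abelian point of $\cR$ there is a small disc that misses all the test circles.

For each component $Z$, choose an embedded open disc $N_Z\subset T$ containing $\partial Z$. Choose disjoint neighbourhoods of the sets $Z/U(1)$ whose boundary values lie in the respective discs $N_Z$.

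Take the perturbation so small that $C$ lies in the union of these neighbourhoods and (\ref{count}) holds for the test circles. Each component of $C$ then lies near a single $Z$. Abelian connections form a closed set and $\cR$ is compact. So we may also assume that each boundary point of $C$ is as close as we wish to an abelian point of the corresponding $Z$.

A closed component of $C$ maps into a disc $N_Z$, so it contributes nothing to the intersection numbers. An arc of $C$ is homotopic in $N_Z$ to an edge of $Z$, by a homotopy that keeps its endpoints in the small discs. Let $z$ be the sum of these edges. Then $z$ and $C$ have the same intersection numbers with the test circles. Finally, both $z\cdot L(\mu',s)$ and (\ref{count}) are constant as $s$ varies in one of the intervals.
\end{proof}

\subsection{Proof of Theorem \ref{seifert}}

We compute the integrals of $db$ and $da$ over $z$.

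Fix $s\in(0,1/2)$ with $\Delta_K(e^{4\pi is})\neq0$. Delete from $T$ all of the circle $\{b=0\}$ except a short open interval around $(s,0)$. What remains is a punctured torus which misses the endpoints of $z$, and whose first homology maps isomorphically to $H_1(T)$. It contains the three circles $\{a+b=s\}$, $\{a=s\}$ and $\{b=1/2\}$, and in it the first is homologous to the sum of the other two. By Proposition \ref{chain},
\[
z\cdot\{b=1/2\}
=4\epsilon(\mu+\lambda)\,\lambda_C(Y(\mu+\lambda))
+\tfrac12\bigl(\epsilon(\mu+\lambda)-\epsilon(\mu)\bigr)\sigma_K(2s).
\]
For $s$ close to $0$ the signature vanishes, so the left side is $\pm2\Delta_K''(1)$ by (\ref{casson}). All endpoints of $z$ lie on $\{b=0\}$, so $z$ has the same intersection number with $\{b=c\}$ for every $c\in(0,1)$. Integrating over $c$, we obtain
\begin{equation}\label{db}
\Bigl|\int_z db\Bigr|=2\Delta_K''(1),
\end{equation}
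which is non-zero by (\ref{positive}).

Similarly, $\int_z da$ is the integral of $z\cdot\{a=s\}$ over $s\in(-1/2,1/2)$. Apply Proposition \ref{chain} with $\mu'=\mu$ and with $\mu'=-\mu$. Each half of the interval contributes
\[
\pm\int_0^{1/2}\tfrac12\sigma_K(2s)\,ds=\pm\tfrac14\int_0^1\sigma_K(\theta)\,d\theta .
\]
Thus $\int_z da$ is either $0$ or $\pm\frac12\int_0^1\sigma_K$.

Every edge has slope $-r$, so $\int_z db=-r\int_z da$. By (\ref{db}), $\int_z da$ cannot vanish. Therefore
\[
2\Delta_K''(1)=\frac{|r|}{2}\,\Bigl|\int_0^1\sigma_K\Bigr|,
\]
which proves (1).

For (2), observe that when $s$ crosses $\theta/2$, the number $z\cdot\{a=s\}$ changes by the signed number of endpoints of $z$ at $(\theta/2,0)$, up to a fixed sign. By Proposition \ref{chain} this signed number is $\pm J_K(\theta)$, with a sign independent of $\theta$. Every edge with an endpoint there is an edge of the component of $\cR$ that contains $\chi_{\theta/2}$.

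Suppose that $J_K(\theta)\neq0$, and let $Z$ be this component. We have $0<a<1/2$ throughout $Z$. Each edge of $Z$ has one positive and one negative endpoint, so
\[
\sum_{\chi_{\theta'/2}\in Z}J_K(\theta')=0 .
\]
Hence $Z$ contains some $\chi_{\theta'/2}$ with $J_K(\theta)J_K(\theta')<0$.

Join $\chi_{\theta/2}$ to $\chi_{\theta'/2}$ by a piecewise smooth path in $Z$. Lift its boundary values to a path in $\R^2$ from $(\theta/2,0)$ to $(\theta'/2,-m)$, where $m\in\Z$. By Lemma \ref{linear} this path lies on a line of slope $-r$. Therefore
\[
m=\frac{r(\theta'-\theta)}{2},\qquad
2\int a\,db=-\frac{m(\theta+\theta')}{2}.
\]
The second quantity is an integer by Lemma \ref{cs}, which proves (2).

Since $r\neq0$ we have $m\neq0$. As $r$ is rational, (\ref{related}) shows that $\theta'-\theta$ and $\theta'+\theta$ are rational, and hence so is $\theta$. By (1) the function $\sigma_K$ has at least one jump, so $\Delta_K$ vanishes at a root of unity. \qed

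\section{Alexander polynomials of averse 3-braids}

Let $s_1,s_2$ be the standard generators of the braid group $B_3$, and let $h=(s_1s_2)^3$ be the full twist. For odd $d\geq3$, let $K_d$ be the closure of
\[
h^d\,s_1\,s_2^{-(3d-2)} .
\]
The aim of this section is the following reduction.

\begin{Pro}\label{reduction}
Let $K$ be an $SU(2)$-averse knot of braid index at most three which is not a torus knot. Then $K$ or its mirror is $K_d$ for some odd $d\geq3$. The knot $K_d$ has the Alexander polynomial of the torus knot $T(2,3d+2)$.
\end{Pro}

For the rest of the section $K$ is such a knot, of genus $g$. Its braid index is exactly three. By Theorem \ref{known}, we may assume that it is strongly quasipositive. Write $K$ as the closure of $\beta\in B_3$, and let $e$ be the exponent sum of $\beta$.

\subsection{The Burau trace}

\begin{Lem}\label{writhe}
We have $e=2g+2$.
\end{Lem}

\begin{proof}
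Let $\beta'$ be a strongly quasipositive braid on $n$ strands with closure $K$. Its exponent sum $e'$ satisfies $e'-n=2g-1$. Since $\beta$ has minimal braid index, the generalized Jones conjecture, proved in \cite{DP,LM}, gives $|e'-e|\leq n-3$. Hence $e-3\geq e'-n=2g-1$. The opposite inequality is Bennequin's.
\end{proof}

By Murasugi \cite{Mu}, every 3-braid is conjugate to a power of $s_1s_2$, to a power of $s_1s_2s_1$, to some $h^ds_2^k$, or to a braid
\begin{equation}\label{normal}
h^d\,s_1^{u_1}s_2^{-v_1}\cdots s_1^{u_\ell}s_2^{-v_\ell},
\qquad d\in\Z,\quad \ell\geq1,\quad u_i,v_i\geq1 .
\end{equation}
Closures of the first kind are torus links, and closures of the second and third kinds are never knots. So we may take $\beta$ in the form (\ref{normal}). Put $u=\sum u_i$ and $v=\sum v_i$, so that $e=6d+u-v$.

With $x=-t$, the reduced Burau representation $B$ is given by
\[
B(s_1)=\begin{pmatrix}x&1\\0&1\end{pmatrix},\qquad
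B(s_2^{-1})=\begin{pmatrix}1&0\\1&x^{-1}\end{pmatrix},\qquad
B(h)=t^3I .
\]
Let $P(x)$ be the trace of $B(h^{-d}\beta)$. Its coefficients are non-negative integers, and its exponents lie in $[-v,u]$. Since $e$ is even,
\begin{equation}\label{D}
D(t):=\det(I-B(\beta))=1-t^{3d}P(-t)+t^e .
\end{equation}
By Burau's formula, $D(t)$ equals $(1+t+t^2)\Delta_K(t)$ up to a factor $\pm t^k$. Up to such a factor it is therefore $(1-t^3)S_K(t)$, with $S_K$ as in (\ref{series}). In particular, all coefficients of $D$ lie in $\{0,\pm1\}$.

\begin{Lem}\label{shape}
We have $\ell=1$. The integers $u$ and $v$ are odd, and one of them is $1$. With $q=3d-v$ and $2m=u+v$, we have $q\geq2$, $m\geq1$ and
\begin{equation}\label{Dqm}
D(t)=1+t^q(1-t+t^2-\cdots+t^{2m})+t^{2q+2m}.
\end{equation}
\end{Lem}

\begin{proof}
The polynomial $P$ has at most $u+v+1$ terms. By (\ref{D}) and the bound on the coefficients of $D$,
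\[
P(1)\leq(u+v+1)+2 .
\]
On the other hand, $P(1)$ is the trace of $\prod_i(I+u_iE_{12})(I+v_iE_{21})$, where $E_{12},E_{21}$ are the elementary matrices. All terms in the expansion of this trace are non-negative. The constant term is $2$, and the quadratic terms add up to $uv$. If $\ell\geq2$ there is a further term $u_1v_1u_2v_2\geq1$. It follows that $(u-1)(v-1)\leq2$, and that $(u-1)(v-1)\leq1$ if $\ell\geq2$.

If $\ell\geq2$, then $u=v=2$ and $\beta=h^d(s_1s_2^{-1})^2$. In this case $P=x^2+2x+1+2x^{-1}+x^{-2}$ and $e=6d$. The coefficient of $t^{3d+1}$ in $D$ is then $2$, which is impossible.

So $\ell=1$. The closure of $\beta$ is a knot only if $u$ and $v$ are both odd. Then $(u-1)(v-1)$ is divisible by $4$, so it is zero. Direct multiplication gives
\[
P(x)=x^u+x^{-v}+(1+x+\cdots+x^{u-1})(1+x^{-1}+\cdots+x^{-(v-1)}).
\]
When $u$ or $v$ is $1$, this is $\sum_{j=-v}^{u}x^j$. Since $v$ is odd and $e=2q+2m$, formula (\ref{Dqm}) follows.

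As $K$ is fibered, the highest and lowest exponents of $D$ differ by $2g+2$, which is $e>0$ by Lemma \ref{writhe}. If $q<0$, the extreme exponents in (\ref{Dqm}) are $q$ and $q+2m$, and they differ by $2m>e$. If $q=0$, the constant term of $D$ is $2$. If $q=1$, then $S_K=D/(1-t^3)$ has coefficient $-1$ at $t^2$. All three cases are impossible, so $q\geq2$.
\end{proof}

\subsection{A unimodular root which is not a root of unity}

We use the classification of short vanishing sums of roots of unity; see \cite{CJ} and Theorem 3.1 of \cite{PR}. If six roots of unity add up to zero, then they form three antipodal pairs, or two equilateral triangles, or a rotation of the set
\begin{equation}\label{sporadic}
\{\zeta_5,\ \zeta_5^2,\ \zeta_5^3,\ \zeta_5^4,\ -\zeta_3,\ -\zeta_3^2\},
\qquad \zeta_n=e^{2\pi i/n}.
\end{equation}

\begin{Lem}\label{irrational}
If $q\geq3$ and $m\geq1$, then the polynomial (\ref{Dqm}) has a root $e^{iy}$ of odd multiplicity, with $0<y<2\pi/3$, which is not a root of unity.
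\end{Lem}

\begin{proof}
We have
\[
(1+t)D(t)=1+t+t^q+t^{q+2m+1}+t^{2q+2m}+t^{2q+2m+1}.
\]
At $t=e^{iy}$ this equals $2e^{i\alpha_1}G(y)$, where $G(y)=\cos\alpha_1+\cos\alpha_2+\cos\alpha_3$ and
\[
\alpha_1=(q+m+\tfrac12)y,\qquad
\alpha_2=(q+m-\tfrac12)y,\qquad
\alpha_3=(m+\tfrac12)y .
\]
Clearly $G(0)=3$. At the value of $y$ where $\alpha_1=\pi$, we have $y<\alpha_3<\pi$, and so $G=-1-\cos y+\cos\alpha_3<0$. Thus $G$ has a zero $y$ of odd order with
\[
0<\alpha_3<\alpha_2<\alpha_1<\pi .
\]
In particular $0<y<2\pi/9$, and $e^{iy}$ is a root of $D$ of odd multiplicity.

Suppose that $e^{iy}$ is a root of unity. Then the six distinct points $e^{\pm i\alpha_j}$ are roots of unity with sum zero. In cyclic order, the gaps between them are
\[
(2m+1)y,\quad (q-1)y,\quad y,\quad 2\pi-2\alpha_1,\quad y,\quad (q-1)y .
\]
If the points form three antipodal pairs, the second and fifth gaps are equal, so $q=2$. If they form two equilateral triangles, the first and third gaps are equal, so $m=0$. Both are excluded.

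The gaps of the set (\ref{sporadic}), in units of $\pi/15$, are $6,6,1,10,1,6$ in cyclic order. In our sequence the third and fifth gaps are equal, and they are smaller than the second and sixth. The only way to match the two sequences is therefore $y=\pi/15$ and $2m+1=6$, which is absurd.
\end{proof}

\subsection{Proof of Proposition \ref{reduction}}

Suppose that $q\geq3$. The root in Lemma \ref{irrational} is not a root of $1+t+t^2$, so it is a root of $\Delta_K$ of odd multiplicity. Then $\sigma_K$ jumps at an irrational point, contrary to Theorem \ref{seifert}. Hence $q=2$, that is, $v=3d-2$.

If $v=1$, then $d=1$ and $\beta=hs_1^us_2^{-1}$. Since $h=s_2s_1^2s_2s_1^2$, this braid is conjugate to $s_1^{u+4}s_2$. Its closure is $T(2,u+4)$, which we have excluded. Therefore $v>1$ and $u=1$. As $v$ is odd, $d$ is odd and at least $3$, so $K=K_d$.

The computation of (\ref{Dqm}) applies to every braid $h^ds_1^us_2^{-v}$ with $u,v$ odd and one of them equal to $1$. The braid defining $K_d$ has $q=2$ and $2m=3d-1$. So does $hs_1^{3d-2}s_2^{-1}$, whose closure is $T(2,3d+2)$. The two knots therefore have the same Alexander polynomial. \qed

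\section{The knots $K_d$ and proof of Theorem \ref{main}}

Fix an odd integer $d\geq3$, and put $n=3d+2$. By Proposition \ref{reduction}, the roots of $\Delta_{K_d}$ are simple, and they occur at the $n-1$ points
\begin{equation}\label{roots}
\theta_k=\frac{k}{2n},\qquad 0<k<2n,\quad k\text{ odd},\quad k\neq n .
\end{equation}
At each of them the signature function jumps by $\pm2$. We also have $\Delta_{K_d}''(1)=(n^2-1)/4$.

\subsection{The signature function}

The next lemma is an instance of the behaviour of signatures under the twist moves studied by Przytycki \cite{Pr}.

\begin{Lem}\label{six}
Let $\gamma\in B_3$ be such that the closure $L$ of $\gamma s_2$ is a knot, and let $L'$ be the closure of $\gamma s_2^7$. Then $\sigma_{L'}(1/3)=\sigma_L(1/3)-4$.
\end{Lem}

\begin{proof}
Fix a word for $\gamma$. Apply Seifert's algorithm to the two closed braids, obtaining surfaces $F\subset F'$. The surface $F'$ has six further parallel bands after the last band of $F$. Let $c_1,\dots,c_6$ be the loops through consecutive pairs of these seven bands. Then
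\[
H_1(F')=H_1(F)\oplus\langle c_1,\dots,c_6\rangle .
\]

Let $H=(1-\omega)V+(1-\bar\omega)V^T$, where $V$ is the Seifert form of $F'$ and $\omega=e^{2\pi i/3}$. We have $H(c_i,c_i)=-3$, $|H(c_i,c_{i+1})|=\sqrt3$, and $H(c_i,c_j)=0$ for $|i-j|\geq2$. The complex span $W$ of $c_2,\dots,c_6$ is orthogonal to $H_1(F)$.

On $W$ the eigenvalues of $H$ are $-3+2\sqrt3\cos(j\pi/6)$, for $j=1,\dots,5$. One is zero and four are negative. Since the matrix is tridiagonal with non-zero off-diagonal entries, the null vector $w\in W$ has non-zero $c_2$-coordinate. Hence $H(w,c_1)\neq0$, and $w^\perp=H_1(F;\mathbb{C})\oplus W$.

A Hermitian form has the same signature as its restriction to the orthogonal complement of an isotropic vector. So the signature of $H$ is $\sigma_L(1/3)-4$.
\end{proof}

\begin{Pro}\label{integral}
We have
\[
\int_0^1\sigma_{K_d}(\theta)\,d\theta=-\frac{(d+1)(7d+5)}{2n}.
\]
\end{Pro}

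\begin{proof}
For odd $k$, let $L_k$ be the closure of $h^ds_1s_2^k$. Thus $K_d=L_{-(3d-2)}$ and $L_1=T(3,3d+1)$. By Litherland's formula \cite{Li}, the signature function of $L_1$ has $2d$ jumps in $(0,1/3)$, all equal to $-2$. So $\sigma_{L_1}(1/3)=-4d$.

The knot $L_{-1}$ differs from $L_1$ by a crossing change, so $\sigma_{L_{-1}}(1/3)\leq-4d+2$. Applying Lemma \ref{six} exactly $(d-1)/2$ times gives
\[
\sigma_{K_d}(1/3)=\sigma_{L_{-1}}(1/3)+2(d-1)\leq-2d .
\]
Exactly $d+1$ of the points (\ref{roots}) lie in $(0,1/3)$, namely those with $k\leq2d+1$. If one of the corresponding jumps were positive, we would have $\sigma_{K_d}(1/3)\geq-2d+2$. Hence all of them are negative, and $\sigma_{K_d}(1/3)=-2d-2$.

By Erle's formula \cite{Er}, the closure of (\ref{normal}) has ordinary signature $-4d-(u-v)$. This gives $\sigma_{K_d}(1/2)=-d-3$. So the signature increases by $d-1$ on $(1/3,1/2)$. That interval contains the $(d-1)/2$ points with $k=2d+3,\dots,3d$. All of these jumps must therefore be positive.

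Since $\sigma(\theta)=\sigma(1-\theta)$, a jump of $\pm2$ at $\theta_k<1/2$ contributes $\pm2(n-k)/n$ to the integral. Thus
\begin{align*}
-\int_0^1\sigma_{K_d}
&=\frac2n\Bigl[\bigl(2+4+\cdots+(n-1)\bigr)-2\bigl(2+4+\cdots+(d-1)\bigr)\Bigr]\\
&=\frac{(n^2-1)-2(d^2-1)}{2n}.
\end{align*}
The result follows from $n^2-1=(d+1)(9d+3)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{reduction}, it suffices to show that $K_d$ is not $SU(2)$-averse. Suppose that it is. By (\ref{formula}) and Proposition \ref{integral}, its limit slope $r$ satisfies
\[
|r|=2n\cdot\frac{9d+3}{7d+5}.
\]
By Theorem \ref{seifert}(2), each of the $n-1$ points (\ref{roots}) is $r$-related to another one. So there are at least $(n-1)/2$ unordered $r$-related pairs. We show that there are fewer.

Let $\theta_k,\theta_{k'}$ be $r$-related, with $k<k'$, and put
\[
j=\frac{k'-k}{2},\qquad l=\frac{k'+k}{2}.
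\]
Then $0<j<n$ and $0<l<2n$, and $(j,l)$ determines the pair. Condition (\ref{related}) says that
\begin{equation}\label{conditions}
m=\frac{j(9d+3)}{7d+5}\in\Z
\qquad\text{and}\qquad
2n\mid ml .
\end{equation}

Let $c=\gcd(9d+3,7d+5)$. It divides $9(7d+5)-7(9d+3)=24$. The first condition in (\ref{conditions}) gives $j=ij_0$, where $j_0=(7d+5)/c$ and $i$ is a positive integer. Since $3cj_0=7n+1$ and $j<n$, we have
\[
i<\frac{3c}{7}.
\]
Moreover $m=i(9d+3)/c$, and $9d+3=3(n-1)$ is prime to $n$. So the second condition gives $n\mid il$. For a given $i$, this leaves at most $2\gcd(n,i)-1$ values of $l$. Consequently
\begin{equation}\label{final}
\frac{n-1}{2}\ \leq\ \sum_{1\leq i<3c/7}\bigl(2\gcd(n,i)-1\bigr).
\end{equation}
Note that $n\equiv5\pmod6$, so that $n$ is prime to $6$, and that $n\geq11$.

Suppose first that $c\leq12$. Then $i\leq5$, and the right side of (\ref{final}) is at most $4+9=13$. Hence $n\in\{11,17,23\}$. These are primes, so the right side is in fact at most $5$, which forces $n=11$ and $d=3$. But then $c=2$ and the sum is empty, a contradiction.

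The remaining case is $c=24$. Then $d\equiv13\pmod{24}$, so $n\equiv41\pmod{72}$. Now $i\leq10$. The values $i=5$ and $i=10$ contribute at most $9$ each, the value $i=7$ contributes at most $13$, and the other seven values contribute $1$ each. The right side of (\ref{final}) is thus at most $38$, so $n\leq77$ and $n=41$. Since $41$ is prime, (\ref{final}) reads $20\leq10$, which is again a contradiction.

Hence no $K_d$ is $SU(2)$-averse, and the proof of Theorem \ref{main} is complete. \qed

\begin{Rem}
{\rm Theorem \ref{seifert} depends only on the Seifert form. It therefore gives no obstruction for a knot with the same Alexander polynomial and signature function as a torus knot. A proof of the full conjecture would need an additional argument to deal with such knots.}
\end{Rem}

\end{document}
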